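\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{BL}{Theorem BL}
\newtheorem*{WZ}{Theorem WZ}
\newtheorem*{BW}{Theorem BW}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Hausdorff measure in uniform Diophantine approximation\\ for $b$-ary and $\beta$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b\ge2$ be an integer and $0<v<1$. Bugeaud and Liao showed that the real numbers $\xi$ with $\min_{n\le N}\|b^n\xi\|<b^{-vN}$ for all large $N$ form a set of Hausdorff dimension $s=((1-v)/(1+v))^2$. We prove that its $s$-dimensional measure is infinite, and we find exactly for which $c$ the function $r^{s+c/(\log\log1/r)^2}$ gives it infinite measure. This comes from a zero--infinity law which holds for every $\beta$-transformation, every target, and general approximating and dimension functions. For the usual approximating functions, the role of the series in Jarn\'\i k's theorem is played by the oscillation of a differential equation $y''+qy=0$. We also give the Hausdorff dimension for an arbitrary approximating function.
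\end{abstract}

\section{Introduction and results}

Write $\|\cdot\|$ for the distance to $\mathbb Z$. By Dirichlet's theorem, for each real $\xi$ and each $X\ge1$, some positive integer $x\le X$ satisfies $\|x\xi\|<1/X$. If $x$ has to be a power of a given integer $b\ge2$, such uniform statements hold only for exceptional $\xi$, and one would like to know the exact size of the exceptional set. We study this question in the following setting.

\begin{definition}
Let $\beta>1$, let $T\xi=\beta\xi-\lfloor\beta\xi\rfloor$ on $[0,1)$, and let $Y$ be a non-empty finite subset of $[0,1]$. An approximating function is a positive non-increasing function $\psi$ on $\mathbb N$ which tends to $0$. We put
\[
U(\psi)=\Bigl\{\xi\in[0,1):\ \min_{1\le n\le N}\dist(T^n\xi,Y)<\psi(N)\ \text{ for all large }N\Bigr\}.
\]
We write $U(v)$ for this set when $\psi(N)=\beta^{-vN}$, and $\hat v(\xi)$ for the supremum of the $v$ with $\xi\in U(v)$.
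\end{definition}

All our results hold for every $\beta$ and every $Y$. The monotonicity of $\psi$ is no restriction, since $\psi(N)$ may be replaced by $\min_{M\le N}\psi(M)$. For $\beta=b$ and $Y=\{0,1\}$ we have $\dist(T^n\xi,Y)=\|b^n\xi\|$. In this case, and in the case of an arbitrary $\beta$ with $Y=\{0\}$, Bugeaud and Liao \cite{BL} obtained the following result, where $\dim$ is the Hausdorff dimension.

\begin{BL}
For $0\le v\le1$, the sets $\{\hat v\ge v\}$ and $\{\hat v=v\}$ have dimension $\bigl(\frac{1-v}{1+v}\bigr)^2$.
\end{BL}

Wu \cite{Wu} extended it to an arbitrary target point. There are versions for self-conformal sets \cite{Zh} and for subshifts with specification \cite{WL}. The Lebesgue measure of sets of this kind is studied in \cite{HKKP,KKR}. For the asymptotic problem, in which a target of radius $\psi(n)$ is hit at infinitely many times $n$, laws of Jarn\'\i k type for the Hausdorff measure are due to Coons, Hussain and Wang \cite{CHW} and to He \cite{He}. We know of no such law for the uniform problem, even for the measure of $U(v)$ in its own dimension.

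By a \emph{dimension function} we mean a positive non-decreasing function $f$ such that $f(r)\to0$ as $r\to0$ and $f(r)/r$ is non-increasing. Only small values of $r$ matter. The associated Hausdorff measure is $\cH^f$, written $\cH^s$ when $f(r)=r^s$. Our first result sharpens Theorem BL.

\begin{theorem}\label{kneser}
Let $0<v<1$, $s=\bigl(\frac{1-v}{1+v}\bigr)^2$ and $f_c(r)=r^{s+c/(\log\log1/r)^2}$. Then
\[
\cH^{f_c}(U(v))=\begin{cases}\infty&\text{if }c\le c_0,\\ 0&\text{if }c>c_0,\end{cases}
\qquad\text{where}\quad c_0=\frac{s(1-s)}4\Bigl(\log\frac2{1-v}\Bigr)^2 .
\]
Moreover, $\cH^s(\{\hat v=v\})=\infty$.
\end{theorem}

The factor $1/4$ in $c_0$ is the constant of Kneser's oscillation theorem. Recall that the equation
\begin{equation}\label{ode}
y''+q(t)y=0
\end{equation}
is \emph{oscillatory} if its solutions have arbitrarily large zeros. Theorem \ref{kneser} is a special case of the next statement, which also covers slower approximation.

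\begin{theorem}\label{osc}
Let $q$ be a non-increasing $C^1$ function with $q(t)\to0$, $q'(t)\to0$ and $\liminf t^2q(t)>0$ as $t\to\infty$. Let $v$ and $s$ be as above. Consider the following four cases, in each of which $\kappa=(\log\theta)^2/(\theta-1)$.
\begin{itemize}
\item[(i)] $\theta=2/(1-v)$, \ $\psi(N)=\beta^{-vN}$, \ $f(r)=r^{s+s(1-s)(\log\theta)^2q(\log\log1/r)}$.
\item[(ii)] $\theta=2/(1-v)$, \ $\psi(N)=\beta^{-vN(1+\kappa q(\log N))}$, \ $f(r)=r^s$.
\item[(iii)] $\theta=2$, \ $\psi(N)=\exp(-N^\alpha)$ with $0<\alpha<1$.
\item[(iv)] $\theta=1+\sqrt{1-1/\tau}$, \ $\psi(N)=N^{-\tau}$ with $\tau>1$.
\end{itemize}
In (iii) and (iv), define $f$ by
\[
f(\beta^{-m})=\beta^{-m}\,\psi(m)^{-\theta^2(1-\kappa q(\log\log1/\psi(m)))}.
\]
In all four cases, $\cH^f(U(\psi))$ is zero if \eqref{ode} is oscillatory, and infinite otherwise.
\end{theorem}

For $q=c/t^2$, for $q=1/(4t^2)+c/(t\log t)^2$, and so on along the logarithmic scale, \eqref{ode} is oscillatory exactly when $c>1/4$; see \cite[Chapter XI]{Ha}. Thus the threshold in Theorem \ref{kneser} is known to every logarithmic order. We record three other consequences. In the last two, $U(\psi)$ has dimension one and Lebesgue measure zero.

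\begin{corollary}\label{cor}
In each of the following cases, $\cH^f(U(\psi))$ is infinite if the inequality holds, and zero if it fails:
\[
\begin{array}{lll}
\psi(N)=\beta^{-vN-cN/(\log N)^2},& f(r)=r^s,& c\le\frac{v(1-v)}{4(1+v)}\bigl(\log\frac2{1-v}\bigr)^2;\\[5pt]
\psi(N)=\exp(-N^\alpha),& f(r)=r\exp\bigl(d(\log_\beta1/r)^\alpha\bigr),& d\ge4;\\[5pt]
\psi(N)=N^{-\tau},& f(r)=r(\log1/r)^d,& d\ge(\sqrt\tau+\sqrt{\tau-1}\,)^2 .
\end{array}
\]
\end{corollary}

These results rest on a general zero--infinity law.

\begin{theorem}\label{law}
Let $\psi$ be an approximating function. Let $f$ be a dimension function with $f(r)\le r^\delta$ for some $\delta>0$ and all small $r$. Assume one of the following:
\begin{itemize}
\item[(A)] $\limsup_{N\to\infty}\psi(N+1)/\psi(N)<1$;
\item[(B)] there are $\eps,K>0$ such that, for large $N$, the sequence $\log\psi(N)$ is convex and the sequences $N^{1+\eps}\psi(N)$ and $\beta^Nf(\beta^{-N})\psi(N)^K$ are non-increasing.
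\end{itemize}
If there are positive integers $n_1<n_2<\cdots$ such that
\begin{equation}\label{crit}
\liminf_{k\to\infty}\ \beta^{n_k}f\bigl(\beta^{-n_k}\psi(n_{k+1})\bigr)\prod_{j=1}^k n_j\psi(n_j)>0,
\end{equation}
then $\cH^f(U(\psi)\cap J)=\infty$ for every non-empty open interval $J\subset[0,1)$. If there are none, then $\cH^f(U(\psi))=0$.
\end{theorem}

Case (A) includes the sets $U(v)$ and asks for no further regularity of $f$. The theorem leaves out the range $\psi(N)=N^{-1+o(1)}$. It also leaves out the dimension functions not bounded by any power of $r$, which would be needed at $v=1$. In both ranges the criterion \eqref{crit} is in fact false. It holds for $\psi(N)=2/N$, $f(r)=r$ and $n_k=2^k$, although $\cH^1([0,1))=1$. It also holds for $\beta=b$ and $\psi(N)=b^{-N-2}$, if $(n_k)$ grows fast enough and $f$ tends to $0$ slowly enough. Yet, for $Y=\{0,1\}$, the best approximation property of convergents shows that $U(\psi)$ then contains only rational numbers.

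For the dimension, no hypothesis is needed. Let $\underline v$ and $\overline v$ be the lower and upper limits of $-N^{-1}\log_\beta\psi(N)$. Wu and Zheng \cite{WZ} proved the following bounds.

\begin{WZ}
If $Y=\{0\}$ and $\overline v\le1$, then
\[
\Bigl(\frac{1-\overline v}{1+\overline v}\Bigr)^2\le\dim U(\psi)\le\min\Bigl\{\frac1{1+\overline v},\Bigl(\frac{1-\underline v}{1+\underline v}\Bigr)^2\Bigr\}.
\]
\end{WZ}

We replace them by an equality.

\begin{theorem}\label{dim}
Let $\psi$ be any approximating function, and put $\Psi=-\log_\beta\psi$. Then $\dim U(\psi)=\max\{0,d(\psi)\}$, where
\[
d(\psi)=\sup_{n_1<n_2<\cdots}\ \liminf_{k\to\infty}\frac{n_k-\Psi(n_1)-\dots-\Psi(n_k)}{n_k+\Psi(n_{k+1})}.
\]
\end{theorem}

As in \cite{BL}, we cover $U(\psi)$ according to the times at which the orbit comes closer to the target than ever before, and we build subsets of it by prescribing blocks of digits. To pass from dimension to measure, we make both estimates accurate to within a factor $\exp(O(k^2))$ after $k$ blocks. We then show that this factor can be absorbed by moving every block slightly to the left.

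Section 2 gathers the facts on $\beta$-expansions that we need. Section 3 contains the two estimates and the proof of Theorem \ref{dim}. Theorem \ref{law} is proved in Section 4, and its consequences in Section 5. The letters $C$ and $c$ denote positive constants which may change from line to line in the proofs.

\section{Classical results on $\beta$-expansions}

The $n$-th digit of $\xi\in[0,1)$ is $\lfloor\beta T^{n-1}\xi\rfloor$. We write $\xi(n,m]$ for the word formed by the digits of indices $n+1,\dots,m$. A word of length $n$ is \emph{admissible} if it equals $\xi(0,n]$ for some $\xi$. These $\xi$ then form a \emph{cylinder of order $n$}. It is an interval of length at most $\beta^{-n}$, closed on the left and open on the right. Factors of admissible words are admissible. By R\'enyi \cite{Re},
\begin{equation}\label{renyi}
\text{there are at most $\beta^{n+1}/(\beta-1)$ admissible words of length $n$.}
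\end{equation}
A word and its cylinder are \emph{full} if the length of the cylinder is exactly $\beta^{-n}$. A concatenation of full words is full, and lowering the last digit of an admissible word gives a full word \cite{FW,SW}. In particular the word $0$ is full. We also use a theorem of Bugeaud and Wang \cite{BW}.

\begin{BW}
Any $n+1$ consecutive cylinders of order $n$ include a full one.
\end{BW}

The next lemma is known (see \cite{Li}); we include its short proof.

\begin{lemma}\label{full}
There are at least $\beta^n\prod_{i\ge1}(1-\beta^{-i})$ full words of length $n$.
\end{lemma}

\begin{proof}
Let $(\eps_j^*)$ be the infinite $\beta$-expansion of $1$. Its prefixes are admissible, and $\sum_{j\le n}\eps_j^*\beta^{-j}\ge1-\beta^{-n}$. The words $\eps_1^*\dots\eps_{j-1}^*a$ with $0\le a<\eps_j^*$ are full, and none is a prefix of another. Let $\beta^nu_n$ be the number of their concatenations of total length $n$. Then $u_0=1$ and
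\[
u_n=\sum_{j\le n}\eps_j^*\beta^{-j}u_{n-j}\ge(1-\beta^{-n})\min_{i<n}u_i .
\]
The lemma follows by induction.
\end{proof}

\section{Two general estimates and the proof of Theorem \ref{dim}}

Given $\psi$ and $f$, we put
\[
\Psi(N)=-\log_\beta\psi(N),\qquad G(m)=-\log_\beta f(\beta^{-m}),\qquad D(m)=m-G(m).
\]
Both $G$ and $D$ are non-decreasing, so both are $1$-Lipschitz. To a sequence $(n_k)$ of positive integers tending to infinity we attach
\[
x_k=\Psi(n_k),\qquad S_k=x_1+\dots+x_k,\qquad m_k=n_k+x_{k+1}.
\]
We shall freely discard finitely many terms, so that all the $x_k$ are large.

\subsection{Upper bound}

\begin{proposition}\label{upper}
Assume that $f(r)\le r^\delta$ for small $r$ and that $\cH^f(U(\psi))>0$. Then there is an increasing sequence $(n_k)$ with $m_k\le n_{k+1}$ such that, for large $k$,
\begin{equation}\label{up}
G(m_k)\le n_k-S_k+\sum_{j\le k}\log_\beta\bigl(g_j\log^2(2g_j)\bigr)+C\sum_{j\le k}\frac{x_{j+1}}{x_j}\log x_j ,
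\end{equation}
where $g_j=n_j-n_{j-1}$ and $n_0=0$.
\end{proposition}

\begin{proof}
For $d\ge1$, let $W_d$ be the set of admissible words of length $d$ whose cylinder contains a point at distance at most $\beta^{-d}$ from $Y$. Theorem BW gives $\#W_d\le Cd$. For integers $\lambda\ge\nu\ge2$, let $V(\lambda,\nu)$ be the set of words of length $\lambda$ which are concatenations of at most $2\lambda/\nu+2$ words of $\bigcup_dW_d$. Since $\sum_d\#W_d\,e^{-d/\nu}\le C\nu^2$, we have $\#V(\lambda,\nu)\le e^{\lambda/\nu}\sum_{r\le2\lambda/\nu+2}(C\nu^2)^r$. Hence
\begin{equation}\label{V}
\log\#V(\lambda,\nu)\le C\,\frac\lambda\nu\log\nu .
\end{equation}

Let $\xi\in U(\psi)$. Leaving aside a countable set, we assume that its orbit avoids $Y$. Put $\ell(n)=\lfloor-\log_\beta\dist(T^n\xi,Y)\rfloor$. Then $\xi(n,n+d]\in W_d$ for $1\le d\le\ell(n)$, and
\begin{equation}\label{rec}
\max_{n\le N}\ell(n)\ge\lfloor\Psi(N)\rfloor\qquad\text{for large }N .
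\end{equation}
Call $n\ge1$ a \emph{record} if $\ell(n)>\ell(n')$ for $1\le n'<n$. There are infinitely many records. Let $\Omega$ be the union of the real intervals $[n,n+\ell(n)]$ over all records $n$. For a general target these intervals may overlap, which we handle as follows.

\medskip
\noindent\emph{Claim. If $a$ is a record with $\ell(a)\ge\nu$ and $[a,a+\lambda]\subset\Omega$, then $\xi(a,a+\lambda]\in V(\lambda,\nu)$.}
\medskip

Put $p_0=a$. As long as $p_i+\ell(p_i)<a+\lambda$, let $p_{i+1}$ be the largest record not exceeding $p_i+\ell(p_i)$. The point $p_i+\ell(p_i)+\frac12$ lies in $\Omega$, and $n+\ell(n)$ increases along the records, so $p_{i+1}>p_i$. By maximality, $p_{i+2}>p_i+\ell(p_i)\ge p_i+\nu$. Thus there are at most $2\lambda/\nu+2$ points $p_i$. Cutting the word at these points proves the claim.

Suppose that $\Omega$ contains a half-line. For each $\nu$ there is then an $a$ with $\xi(a,a+\lambda]\in V(\lambda,\nu)$ for all $\lambda\ge\nu$. By \eqref{V}, the set of these $\xi$ has dimension at most $C(\log\nu)/\nu$ for every $\nu$. It is therefore $\cH^f$-null, and we leave it aside too.

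Now $\Omega$ has infinitely many components. Write their left endpoints as $n_1+1<n_2+1<\cdots$, omitting the first few, and put $\lambda_j=\lfloor x_j\rfloor$. Each $n_j+1$ is a record, so $\ell(n_j+1)\ge\lambda_j$ by \eqref{rec}. The last record $n\le n_{j+1}$ lies in the $j$-th component and has $\ell(n)\ge\lambda_{j+1}$. So this component has length at least $\lambda_{j+1}$. Consequently
\begin{equation}\label{blocks}
n_j+1+\lambda_{j+1}\le n_{j+1},\qquad \xi(n_j+1,\,n_j+1+\lambda_{j+1}]\in V(\lambda_{j+1},\lambda_j).
\end{equation}
In particular $m_j\le n_{j+1}$.

Consider all the tuples $\mathbf d=(n_1,\dots,n_k;\lambda_{k+1})$ which arise from some $\xi$ and some $k$. Let $\mathcal C(\mathbf d)$ be the family of cylinders of order $n_k+1+\lambda_{k+1}$ on which the second condition of \eqref{blocks} holds for $j\le k$. Applying \eqref{V} to the $k$ constrained blocks and \eqref{renyi} to the $k$ others, we get
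\[
\log_\beta\#\mathcal C(\mathbf d)\le n_k-\sum_{j=2}^k\lambda_j+C\sum_{j\le k}\frac{\lambda_{j+1}}{\lambda_j}\log\lambda_j .
\]
Choose $c$ with $\sum_{g\ge1}c/(g\log^2(2g))\le1/2$. Call $\mathbf d$ \emph{cheap} if
\[
\#\mathcal C(\mathbf d)\,f(\beta^{-n_k-1-\lambda_{k+1}})\le\frac1{\lambda_{k+1}^2}\prod_{j\le k}\frac c{g_j\log^2(2g_j)} .
\]
The right-hand sides have a finite sum over all $k$ and all $\mathbf d$. By the Hausdorff--Cantelli lemma, the points covered by $\mathcal C(\mathbf d)$ for infinitely many cheap $\mathbf d$ form an $\cH^f$-null set. So there is a $\xi$ as above for which only finitely many of the tuples are cheap. Taking logarithms, and using $m_k\le n_k+1+\lambda_{k+1}$, we obtain \eqref{up} for its sequence $(n_k)$.
\end{proof}

\subsection{Lower bound}

We place the $k$-th prescribed block at a random position in a window of length $h_k$. The windows are needed only when $\psi$ decreases slowly.

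\begin{proposition}\label{lower}
Let $(n_k)$ be increasing, and let $h_k\ge0$ be integers such that, for large $k$,
\begin{equation}\label{la}
\Psi(n_k+h_k)\le x_k+1,\qquad h_k\le\beta^{x_k},\qquad n_{k+1}-n_k\ge h_k+x_{k+1}+3\log_\beta x_{k+1}.
\end{equation}
Assume that
\begin{equation}\label{lb}
\frac{n_k-S_k+\sum_{j\le k}\log_\beta(h_j+1)-G(m_k)}{k\log(kx_{k+1})}\longrightarrow+\infty .
\end{equation}
Then $\cH^f(U(\psi)\cap J)=\infty$ for every non-empty open interval $J\subset[0,1)$.
\end{proposition}

\begin{proof}
By Theorem BW, $J$ contains the cylinder of a full word $w_0$. We may assume that $n_1$ is large, that it exceeds the length of $w_0$, and that \eqref{la} holds for all $k$.

Fix $y\in Y$ and put $L_k=\lceil x_{k+1}+2\log_\beta x_{k+1}\rceil+1$. Then $n_k+h_k+L_k<n_{k+1}$. The interval $\{z\in[0,1):|z-y|<\beta^{-x_{k+1}-1}\}$ contains at least $x_{k+1}^2/\beta-2\ge L_k$ consecutive cylinders of order $L_k-1$, hence a full one. Appending a $0$ to its word gives a full word $w_k$ of length $L_k$.

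Choose independent integers $p_k$, uniformly distributed in $[n_k,n_k+h_k]$, and write $w_k$ at the positions $(p_k,p_k+L_k]$. Fill each remaining gap, independently, with a uniformly chosen full word of the right length. The prefixes of lengths $p_k$ and $p_k+L_k$ are full. Because of the final $0$ of $w_k$, the closure of the cylinder of order $p_k+L_k$ lies in that of order $p_k$. So the sequence obtained is the expansion of a point $\xi$. Let $\mu$ be the law of $\xi$, and $\mu_{\mathbf p}$ its law given $\mathbf p=(p_k)$. The first gap may begin with $w_0$, so $\mu(J)>0$. For $p_k\le N<p_{k+1}$ we have
\[
|T^{p_k}\xi-y|<\beta^{-x_{k+1}-1}\le\psi(n_{k+1}+h_{k+1})\le\psi(N).
\]
Thus $\xi\in U(\psi)$.

Let $R_k(\xi)$ be the number of $p\in[n_k,n_k+h_k]$ with $\xi(p,p+L_k]=w_k$. If $|p-p_k|\ge L_k$, the positions $(p,p+L_k]$ lie in a single gap. By \eqref{renyi} and Lemma \ref{full}, they carry $w_k$ with $\mu_{\mathbf p}$-probability at most $C\beta^{-L_k}$. Hence
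\[
\int R_k\,d\mu\le2L_k+C(h_k+1)\beta^{-L_k}\le CL_k .
\]
By Markov's inequality we may fix $A\ge1$ so large that the set
\[
E=\{\xi\in U(\psi):R_k(\xi)\le Ak^2L_k\text{ for all }k\}
\]
satisfies $\mu(E\cap J)>0$.

Let $m$ be a large integer, and let $B$ be a closed interval of length at most $\beta^{-m}$ with both endpoints in $E$. The cylinders of order $p_j$ charged by $\mu_{\mathbf p}$ are full, and by Lemma \ref{full} each has mass at most $C^j\beta^{-p_j+L_1+\dots+L_{j-1}}$. At most $\beta^{p_j-m}+2$ of them meet $B$. So, for every $j$,
\[
\mu_{\mathbf p}(B)\le 3C^j\beta^{-\min(m,p_j)+L_1+\dots+L_{j-1}} .
\]
Define $k$ by $n_k\le m<n_{k+1}$, and put $u=\min(L_k,m-n_k)$. Using $j=k$ and $j=k+1$, we find
\begin{equation}\label{mp}
\mu_{\mathbf p}(B)\le C^k\beta^{-m+L_1+\dots+L_{k-1}}\times\begin{cases}1&\text{if }p_k\ge m,\\ \beta^u&\text{if }p_k<m.\end{cases}
\end{equation}

Next we count the $\mathbf p$ with $\mu_{\mathbf p}(B)>0$. For such a $\mathbf p$, let $j\in\{k-1,k\}$ be the largest index with $p_j+L_j\le m$. Then $B$ meets a full cylinder of order $p_j+L_j$ which carries $w_i$ at position $p_i$ for all $i\le j$. This cylinder is at least as long as $B$, so it contains an endpoint of $B$, which is a point of $E$. Hence there are at most $2\prod_{i<k}Ai^2L_i$ possibilities for $(p_1,\dots,p_{k-1})$, and at most $2Ak^2L_k+L_k$ possibilities for $p_k<m$. Averaging \eqref{mp} over $\mathbf p$ gives
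\[
\mu(B)\le C\beta^{-m}\bigl(P_{k-1}+\beta^{u-L_k}P_k\bigr),\qquad\text{where}\quad P_k=\prod_{i\le k}\frac{Ci^2L_i\beta^{L_i}}{h_i+1}.
\]
By \eqref{lb}, $e_k:=P_k\beta^{-D(m_k)}$ tends to $0$. Moreover $D(m)\ge D(m_{k-1})$ and
\[
D(m)\ge D(n_k+u)\ge D(n_k+L_k)+u-L_k\ge D(m_k)+u-L_k .
\]
Since $f(\beta^{-m})=\beta^{-m+D(m)}$, we conclude that $\mu(B)\le C(e_{k-1}+e_k)f(\beta^{-m})$.

Let $Z$ be a set whose diameter $|Z|$ lies in $(\beta^{-m-1},\beta^{-m}]$. Then $Z\cap E$ is contained in an increasing union of intervals $B$ as above, and $f(\beta^{-m})\le\beta f(|Z|)$. So the outer $\mu$-measure of $Z\cap E$ is $o(f(|Z|))$, uniformly as $|Z|\to0$. The mass distribution principle gives $\cH^f(E\cap J)=\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{dim}}

Let $0<\sigma<\dim U(\psi)$, and apply Proposition \ref{upper} to $f(r)=r^\sigma$. We have $g_j\ge x_j\to\infty$ for $j\ge2$, while $\sum_{j\le k}g_j=n_k$ and $\sum_{j\le k}x_{j+1}\le m_k$. So both sums in \eqref{up} are $o(m_k)$, and $d(\psi)\ge\sigma$.

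Conversely, let $0<\sigma<d(\psi)$. Take an increasing sequence with $F_k:=n_k-S_k\ge\sigma m_k$ for $k\ge k_1$. Fix $\eta>0$, and let $k_{i+1}$ be the least $k>k_i$ with $F_k\ge(1+\eta)F_{k_i}$. Then
\[
(1+\eta)F_{k_i}\ge F_{k_{i+1}-1}\ge\sigma(n_{k_i}+x_{k_{i+1}}),\qquad
n_{k_{i+1}}-n_{k_i}-x_{k_{i+1}}\ge F_{k_{i+1}}-F_{k_i}\ge\eta F_{k_i}.
\]
Also $i=O(\log n_{k_i})$, because $F_{k_i}\le n_{k_i}$ grows geometrically. Passing to a subsequence only lowers the sums $S_k$. Hence $(n_{k_i})$ satisfies \eqref{la} and \eqref{lb} with $h_i=0$ and $f(r)=r^{\sigma'}$, for any $0<\sigma'<\sigma/(1+\eta)$. It follows that $\dim U(\psi)\ge\sigma$. \qed

\medskip
As an example, let $a\ge2/(1-v)$ be an integer, and let $\Psi(N)=va^i$ for $a^{i-1}<N\le a^i$. In computing $d(\psi)$, nothing is lost by keeping only the last term of $(n_k)$ in each interval $(a^{i-1},a^i]$ and raising it to $a^i$. Then $\Theta=\limsup n_{k+1}/n_k\ge a$, and the lower limit in Theorem \ref{dim} is at most $(1-v\Theta/(\Theta-1))/(1+v\Theta)$. This bound decreases for $\Theta\ge a$, and for $\Theta=a$ it is attained by $n_k=a^k$. With $v=1/5$ and $a=4$ the dimension is thus $11/27$, whereas Theorem WZ places it in $[1/81,4/9]$.

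\section{Proof of Theorem \ref{law}}

Put $\Phi(N)=\Psi(N)-\log_\beta N$. The logarithm to base $\beta$ of the expression in \eqref{crit} is
\begin{equation}\label{Delta}
\Delta_k=n_k-G(m_k)-\sum_{j\le k}\Phi(n_j)=D(m_k)-x_{k+1}-\sum_{j\le k}\Phi(n_j).
\end{equation}
So \eqref{crit} says that $\Delta_k$ is bounded below.

We use (A) and (B) only through the following facts. There are $\eps\in(0,1)$, $K$ and $N_0$ such that, for all integers $N'\ge N\ge N_0$ and all real $u\ge0$,
\begin{align}
&\Phi(N')-\Phi(N)\ge\eps\bigl(\Psi(N')-\Psi(N)\bigr)\quad\text{and}\quad\Phi(N)\ge\eps\Psi(N)>0,\label{P1}\\
&D(N'+u)-D(N+u)\le K\bigl(\Psi(N')-\Psi(N)\bigr)+1,\label{P2}\\
&\Psi(N')\le\Psi(N)+1\quad\text{if}\quad N'-N\le N/\Psi(N)^2.\label{P3}
\end{align}
In case (A) all three follow from $\Psi(N')-\Psi(N)\ge c(N'-N)$; the condition in \eqref{P3} then forces $N'=N$. In case (B), \eqref{P1} comes from the monotonicity of $N^{1+\eps}\psi(N)$, with a smaller $\eps$. Inequality \eqref{P2} holds because $K\Psi-D$ is non-decreasing on the integers and $\Psi$ is concave. Concavity also gives $\Psi(N')-\Psi(N)\le2(N'-N)\Psi(N)/N$, whence \eqref{P3}. From now on, all sequences take values at least $N_0$.

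\begin{lemma}\label{growth}
If $(n_k)$ is increasing and $\Delta_k\ge-o(S_{k+1})$, then
\begin{equation}\label{geom}
S_{k+1}=O(x_k).
\end{equation}
Furthermore, \eqref{geom} implies $\log x_k\asymp k$.
\end{lemma}

\begin{proof}
By \eqref{P1} and $G(m)\ge\delta m$, we have $\Delta_k\le n_k-\delta x_{k+1}-\eps S_k$. Hence $m_k=O(n_k)$. By \eqref{P2}, $D(n_k+u)\le D(u)+Kx_k+N_0+1$ for all $u\ge0$. Applying this a bounded number of times, we get $D(m_k)=O(x_k)$. The second form of \eqref{Delta} now gives $\Delta_k\le O(x_k)-\eps S_{k+1}$, which proves \eqref{geom}. Finally, \eqref{geom} gives $x_k\asymp S_k$ and $1+c\le S_{k+1}/S_k\le C$.
\end{proof}

The next lemma closes the gap between Propositions \ref{upper} and \ref{lower}. Lowering each $x_k$ by $k^3$ costs $O(k^3)$ at step $k$, while the gains from the earlier steps add up to the order $k^4$.

\begin{lemma}\label{absorb}
Suppose that some increasing sequence satisfies \eqref{geom} and $\Delta_k\ge-O(k^2)$. Then there is an increasing sequence which satisfies $\Delta_k\ge k^3$, and also \eqref{la} and \eqref{lb} with $h_k=\lfloor n_k/x_k^4\rfloor$.
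\end{lemma}

\begin{proof}
\emph{Moving the blocks.} For large $k$, let $n_k'$ be the largest integer with $\Psi(n_k')\le\lfloor x_k\rfloor-k^3$. For the other $k$, put $n_k'=n_k$. Since $x_k$ grows exponentially, $n_k'\to\infty$. Primes will denote the quantities attached to $(n_k')$.

For large $k$, \eqref{P1} gives $\Phi(n_k')\le\Phi(n_k)-\eps k^3$. We also have $n_k'+1\le n_k$ and $\Psi(n_k)-\Psi(n_k'+1)\le k^3+1$. So, by \eqref{P2},
\[
n_k'-G(m_k')\ge n_k'-G(n_k'+x_{k+1})=D(n_k'+x_{k+1})-x_{k+1}\ge n_k-G(m_k)-O(k^3).
\]
Therefore $\Delta_k'\ge\Delta_k+\eps k^4/4-O(k^3)\ge k^3$ for $k\ge k_1$, say.

Let $n<n'$ be two values of $(n_k')_{k\ge k_1}$. They correspond to distinct integer thresholds, so $\Psi(n'+1)>\Psi(n)+1$. By \eqref{P3},
\begin{equation}\label{sep}
n'-n>n/\Psi(n)^2-1 .
\end{equation}

\emph{Extracting a subsequence.} Put $F_k=n_k'-\sum_{j\le k}\Phi(n_j')-k^3$. For $k\ge k_1$ we have $F_k\ge G(m_k')$, which tends to infinity. Let $k_{i+1}$ be the least $k>k_i$ with $F_k\ge F_{k_i}$. We claim that
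\begin{equation}\label{thin}
F_{k_i}\ge G(n_{k_i}'+x_{k_{i+1}}').
\end{equation}
Indeed, let $k=k_{i+1}-1$. Then $F_{k_i}\ge F_k$ by minimality, and $F_{k_i}\ge F_k+n_{k_i}'-n_k'$ because $\Phi>0$. Hence
\[
F_{k_i}\ge G(n_k'+x_{k_{i+1}}')+\max(0,n_{k_i}'-n_k').
\]
This gives \eqref{thin}, since $G$ is non-decreasing and $1$-Lipschitz.

We now rename $n_{k_i}'$ as $n_i$. By \eqref{thin}, the new sequence has $\Delta_i\ge k_i^3\ge i^3$. The inequality $F_{k_{i+1}}\ge F_{k_i}$ gives
\begin{equation}\label{gap}
n_{i+1}-n_i\ge\Phi(n_{i+1})+i^2 .
\end{equation}
So the new sequence is increasing, and Lemma \ref{growth} gives $x_{i+1}=O(x_i)$ and $\log x_i=O(i)$.

\emph{Checking the conditions.} Since $\log_\beta(h_j+1)\ge\log_\beta n_j-O(j)$, the numerator in \eqref{lb} at index $i$ is at least $\Delta_i-O(i^2)$. The denominator is $O(i^2)$, so \eqref{lb} holds.

The first two conditions of \eqref{la} follow from \eqref{P3} and from $\Phi>0$. It remains to check the third. If $n_i\ge x_i^4$, then \eqref{sep} gives $n_{i+1}-n_i-h_i\ge x_i^2-2$, which is enough. If $n_i<x_i^4$, then $h_i=0$, and the condition is clear when $n_{i+1}\ge2x_i^4$. In the remaining case $\log n_{i+1}=O(i)$, and \eqref{gap} gives $n_{i+1}-n_i\ge x_{i+1}+i^2-O(i)$, which is again enough.
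\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
If \eqref{crit} holds, then Lemmas \ref{growth} and \ref{absorb} and Proposition \ref{lower} show that the measure is infinite in every interval.

Conversely, suppose that $\cH^f(U(\psi))>0$, and take the sequence given by Proposition \ref{upper}. Since $g_j\le n_j\le\beta^{x_j}$, inequality \eqref{up} yields
\[
\Delta_k\ge-C\sum_{j\le k}\frac{x_{j+1}}{x_j}\log x_j .
\]
The sum is $o(S_{k+1})$, so Lemma \ref{growth} applies and shows that the sum is in fact $O(k^2)$. Lemma \ref{absorb} then provides a sequence satisfying \eqref{crit}.
\end{proof}

\section{Proofs of Theorems \ref{kneser} and \ref{osc}}

In the cases of Theorem \ref{osc}, condition \eqref{crit} is a perturbed linear recurrence inequality with a double root $\theta$. For $\theta=2$ its main part is $S_{k+1}\le4x_k$, which is familiar from the linear search problem \cite{BN}. We compare it with \eqref{ode} by the classical Riccati method \cite[Chapter XI]{Ha}.

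\begin{lemma}\label{riccati}
Let $q$ be continuous, with $\liminf t^2q(t)>0$. Suppose that a continuous, piecewise $C^1$ function $w$ satisfies $w'+w^2+q\le O(t^{-3})$ for large $t$. Then, for every $A\ge0$, the equation $y''+(q+At^{-3})y=0$ is not oscillatory.
\end{lemma}

\begin{proof}
For some $c\in(0,1)$ and large $t$, the function $u=tw$ satisfies $tu'\le u-u^2-c$. The right-hand side is at most $-c/2$ when $u\ge1-c/2$. Hence $u\le1-c/2$ for large $t$. For $\tilde w=w+Bt^{-2}$ with $B>0$, it follows that
\[
\tilde w'+\tilde w^2\le w'+w^2-cBt^{-3}+B^2t^{-4}.
\]
Put $Q=q+At^{-3}$. If $B$ is large, then $\tilde w'+\tilde w^2+Q\le0$ on a half-line. Suppose that a solution $y$ has two zeros there. Integrating by parts between them gives
\[
0=\int(y'^2-Qy^2)\ge\int(y'-\tilde wy)^2 .
\]
Thus $y'=\tilde wy$ between the zeros, and $y$ vanishes identically.
\end{proof}

\subsection{Reduction to a recurrence}

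Theorem \ref{law} applies in the four cases of Theorem \ref{osc}. Indeed, since $q,q'\to0$, in (i) and (ii) we have $G'\to s$ and $\Psi'\to v$, so (A) holds. In (iii) and (iv) we have $D'\sim\theta^2\Psi'\to0$, so (B) holds.

Let $(n_k)$ be an increasing sequence satisfying \eqref{geom}, and put $t_k=\log S_k$. We claim that, for some $\eta\in(0,1)$,
\begin{equation}\label{lin}
\Delta_k/\sigma=\theta^2x_k-x_{k+1}-(\theta-1)^2S_k-\theta^2\kappa\,q(t_k^*)\,x_k^*+O(x_k^{1-\eta}),
\end{equation}
where $\sigma$, $t_k^*$ and $x_k^*$ are as follows:
\[
\begin{array}{llll}
\text{(i)}&\sigma=s,&t_k^*=\log(m_k\log\beta),&x_k^*=(x_k+vx_{k+1})/(1+v\theta);\\[2pt]
\text{(ii)}&\sigma=s,&t_k^*=\log n_k,&x_k^*=x_k/(1+\kappa q(t_k^*));\\[2pt]
\text{(iii), (iv)}&\sigma=1,&t_k^*=\log\log(1/\psi(m_k)),&x_k^*=x_k.
\end{array}
\]
In (i), (ii) and (iii) we have $\sum_{j\le k}\Phi(n_j)=S_k+O(k^2)$, while in (iv) this sum equals $(\theta-1)^2S_k$. For (i) and (ii), use the first form of \eqref{Delta} with the identities
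\[
s=(\theta-1)^{-2},\qquad 1-s=sv\theta^2,\qquad 1+v\theta=\theta-1 .
\]
For (iii) and (iv), use the second form with $\Psi(m_k)=x_k+O(x_k^2/n_k)$. This proves \eqref{lin}. In all cases $t_k^*=t_k+O(1)$.

The first three terms on the right of \eqref{lin} add up to $-(S_{k+1}-2\theta S_k+\theta^2S_{k-1})$. Define $z_k$ by $S_k=\theta(1+z_k)S_{k-1}$, and put $\gamma=\log\theta$. Then $1+z_k\asymp1$, and \eqref{lin} becomes
\begin{equation}\label{ric}
\frac{\Delta_k}{\sigma\theta S_k}=\frac{z_k}{1+z_k}-z_{k+1}-c_kq(t_k^*)+O(S_k^{-\eta}).
\end{equation}
Here $c_k=\theta\kappa x_k^*/S_k$ satisfies
\begin{equation}\label{ck}
c_k\asymp1,\qquad c_k=\gamma^2+O\bigl(|z_k|+|z_{k+1}|+q(t_k^*)\bigr).
\end{equation}

\subsection{Upper bound}

Suppose that $\cH^f(U(\psi))>0$. We show that \eqref{ode} is not oscillatory. By Theorem \ref{law} and Lemma \ref{growth}, some sequence satisfying \eqref{geom} has $\Delta_k$ bounded below. By \eqref{ric},
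\begin{equation}\label{ineq}
z_{k+1}\le z_k-\frac{z_k^2}{1+z_k}-c_kq(t_k^*)+\eps_k,\qquad 0<\eps_k=O(e^{-ck}).
\end{equation}
Put $E_k=\sum_{j\ge k}\eps_j$ and $u_k=z_k+E_k$. Then
\[
u_{k+1}\le u_k-cz_k^2-cq(t_k^*).
\]
The sequence $(u_k)$ is bounded and decreasing, so $z_k\to0$ and $u_k$ decreases to $0$. If $u_k\ge2E_k$, then $z_k\ge u_k/2$, and so $1/u_{k+1}\ge1/u_k+c/4$. Otherwise $u_{k+1}\le2E_k$. By induction $u_k=O(1/k)$. Hence
\[
z_k=O(1/k),\qquad t_{k+1}-t_k=\gamma+O(1/k),\qquad\sum_{j\ge k}q(t_j^*)=O(1/k).
\]
As $q$ is monotone, the last estimate gives $q(t)=O(t^{-2})$. Choose $H$ with $t_k^*\le t_k+H$. By \eqref{ck} and \eqref{ineq},
\begin{equation}\label{diff}
z_{k+1}-z_k\le-z_k^2-\gamma^2q(t_k+H)+O(k^{-3}).
\end{equation}
Let $w$ be affine on each $[t_k,t_{k+1}]$, with $w(t_k)=z_k/\gamma$. On this interval,
\[
\gamma^2(w'+w^2)=(z_{k+1}-z_k)\bigl(1+O(1/k)\bigr)+z_k^2 .
\]
The right-hand side of \eqref{diff} is $O(k^{-2})$, so $w'+w^2+q(t+H)\le O(t^{-3})$. By Lemma \ref{riccati} and a translation, \eqref{ode} is not oscillatory.

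\subsection{Lower bound}

Suppose that \eqref{ode} is not oscillatory. For any sequence with $z_k\to0$, the difference $t_k-t_k^*$ has a limit which does not depend on the sequence. Fix $H$ larger than this limit. Put $Q(t)=q(t-H)+At^{-3}$, where $A>0$ will be chosen below.

Apply Lemma \ref{riccati} to $q(t-H)$, taking for $w$ the logarithmic derivative of a translated solution of \eqref{ode}. It shows that $y''+Qy=0$ has a solution $y$ which is positive on a half-line. This solution is concave there. So, for large $t$, the function $w=y'/y$ satisfies
\[
0\le w\le2/t,\qquad w'=-w^2-Q .
\]
Since $tQ(t)/2\le\int_{t/2}^tQ\le w(t/2)$, we get $Q\le8/t^2$ and $|w'|\le12/t^2$ for large $t$. These bounds do not depend on $A$.

Starting from a large $\hat t_0$, define
\[
\hat z_{k+1}=\gamma w(\hat t_k),\qquad \hat t_{k+1}=\hat t_k+\gamma+\log(1+\hat z_{k+1}).
\]
Let $n_k$ be the least integer with $\Psi(n_k)\ge e^{\hat t_k}-e^{\hat t_{k-1}}$. As $\Psi$ has bounded increments, $S_k=e^{\hat t_k}+O(k)$. So $(n_k)$ is increasing and satisfies \eqref{geom}, and both $t_k-\hat t_k$ and $z_k-\hat z_k$ are exponentially small. Since $w$ and $Q$ are non-increasing and $\hat t_k-\hat t_{k-1}\ge\gamma$,
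\[
\hat z_k-\hat z_{k+1}=\gamma\int_{\hat t_{k-1}}^{\hat t_k}(w^2+Q)\ge\hat z_{k+1}^2+\gamma^2Q(\hat t_k).
\]
Hence, for large $k$ and with $C$ independent of $A$,
\[
\frac{\hat z_k}{1+\hat z_k}-\hat z_{k+1}\ge\gamma^2Q(\hat t_k)-(\hat z_k^2-\hat z_{k+1}^2)\ge\gamma^2Q(\hat t_k)-C\hat t_k^{-3}.
\]
Likewise, \eqref{ck} and the choice of $H$ give $c_kq(t_k^*)\le\gamma^2q(\hat t_k-H)+C\hat t_k^{-3}$. So the right-hand side of \eqref{ric} is at least $(\gamma^2A-2C)\hat t_k^{-3}$, up to an exponentially small error. If $A$ is large enough, then $\Delta_k\ge0$ for large $k$, and Theorem \ref{law} gives $\cH^f(U(\psi))=\infty$. This proves Theorem \ref{osc}. \qed

\subsection{Proofs of Theorem \ref{kneser} and Corollary \ref{cor}}

The Euler equation $y''+at^{-2}y=0$ is oscillatory exactly when $a>1/4$. Cases (i) and (ii) of Theorem \ref{osc} with $q=at^{-2}$ give the thresholds in Theorem \ref{kneser} and in the first line of Corollary \ref{cor}, for $c>0$. The values $c\le0$ follow by monotonicity in $c$.

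In particular $\cH^s(U(v))=\infty$, while $\dim U(v')<s$ for $v<v'<1$. Every point of $U(v)$ with $\hat v\ne v$ lies in $U(v')$ for some rational $v'\in(v,1)$. Therefore $\cH^s(\{\hat v=v\})=\infty$.

In the last two lines of Corollary \ref{cor}, the critical value of $d$ corresponds, up to a constant factor, to $f(\beta^{-m})=\beta^{-m}\psi(m)^{-\theta^2}$. If $d$ is at least this value, then near $0$ the function $f$ dominates the function of Theorem \ref{osc} with $q=1/(4t^2)$, so the measure is infinite. If $d$ is smaller, then $f$ is dominated by the function with $q=1/t^2$, so the measure is zero. \qed

\begin{thebibliography}{99}

\bibitem{BN} A. Beck and D. J. Newman, \emph{Yet more on the linear search problem}, Israel J. Math. 8 (1970), 419--429.

\bibitem{BL} Y. Bugeaud and L. Liao, \emph{Uniform Diophantine approximation related to $b$-ary and $\beta$-expansions}, Ergodic Theory Dynam. Systems 36 (2016), 1--22.

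\bibitem{BW} Y. Bugeaud and B.-W. Wang, \emph{Distribution of full cylinders and the Diophantine properties of the orbits in $\beta$-expansions}, J. Fractal Geom. 1 (2014), 221--241.

\bibitem{CHW} M. Coons, M. Hussain and B.-W. Wang, \emph{A dichotomy law for the Diophantine properties in $\beta$-dynamical systems}, arXiv:1604.00747.

\bibitem{FW} A.-H. Fan and B.-W. Wang, \emph{On the lengths of basic intervals in beta expansions}, Nonlinearity 25 (2012), 1329--1343.

\bibitem{Ha} P. Hartman, Ordinary Differential Equations. Wiley, New York, 1964.

\bibitem{He} Y. He, \emph{Dichotomy laws for the Hausdorff measure of shrinking target sets in $\beta$-dynamical systems}, arXiv:2411.16045.

\bibitem{HKKP} M. Holland, M. Kirsebom, P. Kunde and T. Persson, \emph{Dichotomy results for eventually always hitting time statistics and almost sure growth of extremes}, arXiv:2109.06314.

\bibitem{KKR} D. Kleinbock, I. Konstantoulas and F. K. Richter, \emph{Zero-one laws for eventually always hitting points in rapidly mixing systems}, arXiv:1904.08584.

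\bibitem{Li} Y.-Q. Li, Some results on beta-expansions and generalized Thue--Morse sequences. Doctoral thesis.

\bibitem{Re} A. R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hung. 8 (1957), 477--493.

\bibitem{SW} L. M. Shen and B.-W. Wang, \emph{Shrinking target problems for beta-dynamical system}, Sci. China Math. 56 (2013), 91--104.

\bibitem{WL} B. Wang and B. Li, \emph{Metric results for the eventually always hitting points and level sets in subshift with specification}, arXiv:2312.05446.

\bibitem{Wu} W. Wu, \emph{Uniform Diophantine approximation related to beta-transformations}, arXiv:2005.14538.

\bibitem{WZ} W. Wu and L. Zheng, \emph{Dimension theory of Diophantine approximation related to $\beta$-transformations}, arXiv:1907.13031.

\bibitem{Zh} X. Zhang, \emph{Hausdorff dimension of the set of eventually always hitting points on a self-conformal set}, arXiv:2311.06014.

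\end{thebibliography}

\end{document}
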